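# Equation of state and lifetime of a planted glass in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing predictions for the decompression of a planted Mari–Kurchan glass rely on Gaussian cages and isocomplexity, or on the limit of infinite dimension. We study the hard-sphere model in any fixed dimension $d\ge3$, with local Monte Carlo dynamics, and obtain rigorous results at high density. After a density jump from $\varphi_0$ to $\varphi$, the particles spread uniformly over spherical cages and keep this distribution for an exponentially long time. The entropy of the state gives the reduced pressure $p=[1-(\varphi/\varphi_0)^{1/d}]^{-1}$. At equilibrium the relaxation time is finite at every density, but it is doubly exponential: $\log\log\tau=\varphi^{2/(d+1)+o(1)}$.

glass transition | planting | state following | free volume | activated dynamics

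**Significance.** Theories of glasses usually assume that a sample equilibrates inside one metastable state, and neglect escapes from it. We control both effects in a three-dimensional particle model. We also determine how its relaxation time grows beyond the avoided dynamical transition.

## Introduction

A glass that is heated or decompressed follows a metastable branch before it returns to the liquid. A theory of this experiment has to answer two questions:

- Which branch does the glass follow?
- How long do the particles stay in their cages?

Mariani, Parisi and Rainone [1] studied both in the three-dimensional Mari–Kurchan (MK) model [2], where planting [3] provides equilibrium samples at any density. They simulated decompressions and computed the pressure with replicas, assuming Gaussian cages and isocomplexity. They fitted the relaxation time with a power law.

Isocomplexity has since been replaced by state following [4–6], whose equations become exact when $d\to\infty$. Ref. [7] applied them to $d=3$ and listed the effects that remain uncontrolled there: non-Gaussian cages, cage heterogeneity and hopping.

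The dynamics has also been solved for $d\to\infty$, where it has a sharp transition [8]. In finite $d$, simulations show that hopping removes this transition. The measured hopping time grows roughly exponentially with density, and the relaxation data fit a Vogel–Fulcher law [9]. Simulations of soft MK particles indicate that relaxation is collective [10], and hopping has recently been added to the high-dimensional replica theory [11]. To our knowledge, neither the metastable branch nor the growth of the relaxation time has been derived rigorously for MK hard spheres in finite $d$.

Our aim is to obtain both at high density, with no replicas and no assumption on the cages. The pressure we find has the classical free-volume form [12], a variant of which was used as a fit in [7].

The proofs draw on several known ideas: first-moment bounds in planted ensembles [13], recursive reconstruction on trees as a test function [14], barriers due to minimal rearrangements [15], and path comparison [16]. Rare cooperative moves were used to exclude arrest for ordinary hard spheres in [17] and for Kob–Andersen models in [18].

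## The model

We place $N$ particles in a periodic cube of side $L$, with $\rho=N/L^d$ and $d\ge3$. The separation of a pair is $z_{ij}=x_j-x_i+l_{ij}$, where $l_{ij}=-l_{ji}$ are quenched shifts. A configuration is *allowed* at diameter $D$ if all $|z_{ij}|\ge D$. We write $B(x,r)$ for a ball, $B_r=B(0,r)$, and $|B|$ for its volume.

### Planting and dynamics

The planted ensemble is the uniform law on the pairs $(x,l)$ allowed at diameter 1. Its packing fraction is $\varphi_0=\rho|B_{1/2}|$. The $z_{ij}$ are independent and uniform outside $B_1$, and the reduced pressure is $1+2^{d-1}\varphi_0$.

Each particle has a Poisson clock of rate 1. At each ring it proposes a uniform step in $B_a$, which is accepted if it creates no overlap. This dynamics is reversible with respect to Lebesgue measure on the allowed configurations.

We decompress by reducing the diameter to $D<1$, and set
$$\varphi=\varphi_0D^d,\qquad b=(1-D)/2 .$$
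We denote by $u_i$ the displacement from the planted site, and by $h_i=\min_j|z_{ij}|-D$ the gap around particle $i$. The limit $N\to\infty$ is always taken first.

### Local structure

As $N\to\infty$, a neighbourhood of bounded range and depth converges in total variation to the *Poisson tree*. There, the children of each vertex sit at the points of an independent Poisson process of intensity $\rho$ outside $B_1$.

Influence travels only along time-ordered chains of rings, and the mean number of chains of length $m$ is at most $C(\rho,t)^m/m!$. Trajectories over a fixed time therefore converge as well, and distinct particles become independent. In particular, the empirical law of the $u_i(t)$ converges to a deterministic isotropic law.

## Dynamics

All proofs are given in the Supplementary Information.

### Decompression jump and cage formation

**Theorem 1.** *Fix $0<D<1$ and $a>1-D$, and let the diameter jump from 1 to $D$ at time 0. There is $c>0$ such that, as $\varphi_0\to\infty$ with $\log\varphi_0\le t\le e^{c\varphi_0}$:*

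*(a) $u_1(t)$ converges in law to the uniform distribution on $B_b$;*

*(b) $\mathbb P(h_1(t)>h)\to(1-h/b)^d$ for $0<h<b$.*

The cage is thus a ball with a sharp edge, not a Gaussian. Equilibration inside the state is part of the conclusion, and hopping is not suppressed by hand. The condition on $a$ holds for the jump $2.5\to1.7$ simulated in [1].

### Structural relaxation time

We now keep $D=1$, so that the system is at equilibrium, and allow any fixed $a>0$. Let
$$F_N(t)=\mathbb E\cos\big[\mathbf q\cdot(x_1(t)-x_1(0))\big],$$
where $\mathbf q$ is a reciprocal lattice vector tending to a fixed nonzero vector. By reversibility $F_N$ is nonincreasing. We define $\tau$ by $F_N(\tau)=1/e$, and put $\alpha=2/(d+1)$.

**Theorem 2.** *There are $c,C>0$ with the following properties.*

*(a) For large $\varphi$ and $t\le\exp\exp[c(\varphi/\log\varphi)^\alpha]$,*
$$\liminf_N F_N(t)\ge1-C(\log\varphi/\varphi)^{2\alpha}.$$

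*(b) For every $\varphi>0$, with $W=\exp[C(1+\varphi)^\alpha]$ and $\log t\ge W^4$,*
$$\limsup_N F_N(t)\le C\exp\big(-\sqrt{\log t}/W\big).$$

*In particular, for large $\varphi$ and all sufficiently large $N$,*
$$c\,(\varphi/\log\varphi)^{2/(d+1)}\le\log\log\tau\le C'\varphi^{2/(d+1)}.\tag{1}$$

The exponent has a geometric origin. A displaced sphere must push its neighbours. Those that it pushes by the same amount, up to a loss $\eta$, lie in a lens of volume of order $\eta^{(d+1)/2}$. The cascade branches when $\rho\eta^{(d+1)/2}\approx1$, so it lasts about $1/\eta\approx\rho^\alpha$ generations. The number of particles involved is exponential in $\rho^\alpha$, and the waiting time is exponential in that number.

Hence there is no arrest at any finite density. Power-law, Vogel–Fulcher and simple exponential laws all fail asymptotically. In three dimensions $\log\log\tau=\varphi^{1/2+o(1)}$.

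## Exact computation of the metastable branch

Following [4, 5], we define the in-state entropy $s(D)=N^{-1}\mathbb E\log Z$. Here $Z$ is the volume of the allowed configurations with all $|u_i|\le R$.

**Theorem 3.** *Fix $0<D<1$. There is $c>0$ such that, as $\varphi_0\to\infty$:*

*(a) $s(D)\to\log|B_b|$, uniformly for $1/2\le R\le e^{c\varphi_0}$;*

*(b) after any Monte Carlo scan of duration at most $e^{c\varphi_0}$ that ends at diameter $D$, the fraction of pairs with $|u_i-u_j|>2b+\epsilon$ tends to zero in probability, for every $\epsilon>0$.*

The reduced pressure is $p=1-(D/d)\,\partial_Ds$. By (a), its average in $\log D$ over any compact interval of $(0,1)$ converges to that of
$$p=\frac1{1-D}=\frac{1}{1-(\varphi/\varphi_0)^{1/d}}.\tag{2}$$
This pressure stays bounded while the liquid pressure diverges.

The dynamics gives the same value. The virial formula for hard spheres reads $p=1+(D/2d)\,n_c$, where $n_c$ is the density of gaps at contact. The limiting law in Theorem 1(b) has $n_c=d/b$, which reproduces Eq. (2).

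Part (b) covers scans with many steps and with recompressions. None of them can erase the memory of the planted state in less than exponential time.

## Conclusions

In any fixed dimension $d\ge3$, a dense planted MK glass reaches the free-volume state after a density jump and stays there for an exponentially long time. At equilibrium, cages survive for the doubly exponential time (1).

Eqs. (1) and (2) are asymptotic in density, and we make no quantitative claim at the densities simulated in [1]. The contact density $n_c$ is evaluated after the high-density limit. For the decompressed glass we have only a lower bound on the lifetime. The exact onset of melting and the compression branch remain open.

## Supplementary Information – Metastable states

Constants $c,C$ may depend on $d,a,D,\mathbf q$ and on fixed tolerances, but not on $N$ or $\rho$. Constants $C_0$ are also independent of the tolerances.

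### Volume of the allowed configurations

Let $\kappa(w)=|B(w,D)\setminus B_1|$. This radial function vanishes for $|w|\le2b$, increases strictly up to $|w|=1+D$, and equals $|B_D|$ beyond. Put
$$I(\pi)=\rho\iint\kappa(u-u')\,\pi(du)\pi(du'),\qquad \Lambda=\exp\big(\rho|B_{D/2}|/(10d)\big).$$

Call $u$ *admissible* if it is allowed, $\max|u_i|\le L/8$, and $N^{-1}\sum|u_i|\le\Lambda$. The last two conditions hold with high probability, and with room to spare, at times $t\le\Lambda^{1/2}$. We choose $c$ in Theorems 1 and 3 so that $e^{c\varphi_0}\le\Lambda^{1/2}$.

By independence of the pairs, a fixed $u$ with empirical law $\pi_u$ is allowed with probability at most $e^{-NI(\pi_u)/2}$. We apply the Sanov–Varadhan upper bound [19] with reference density proportional to $e^{-|u|/\Lambda^2}$. For every weakly closed set $\mathcal A$ it gives
$$\limsup_N\frac1N\log\mathbb E\,\mathrm{vol}\{u\text{ admissible}:\pi_u\in\mathcal A\}\le\frac1\Lambda+\sup_{\mathcal A}\mathcal S,\tag{3}$$
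where
$$\mathcal S(\pi)=-\int\pi\log\pi-\Lambda^{-2}\!\int|u|\,d\pi-\tfrac12I(\pi).$$

**Lemma 1.** *We have $\mathcal S\le C-I/4$. Along any sequence with $\rho\to\infty$, $\limsup\mathcal S(\pi)\le\log|B_b|$. If $\mathcal S(\pi)\to\log|B_b|$, then $I(\pi)\to0$ and suitable translates of $\pi$ converge to the uniform law on $B_b$.*

*Proof.* Choose $v$ with $\rho\int\kappa(u-v)\,d\pi\le I(\pi)$. Let $g(u)=e^{-\rho\kappa(u-v)/4}$ for $|u-v|\le2$, and $g(u)=e^{-\rho|B_D|/4-|u|/\Lambda^2}$ otherwise. Writing $H$ for relative entropy,
$$\mathcal S(\pi)\le\log\textstyle\int g-H\big(\pi\,\big|\,g/\!\int g\big)-I(\pi)/4 .$$
By the choice of $\Lambda$, $g(v+\cdot)$ converges in $L^1$ to the indicator of $B_{2b}$. This proves the first bound.

If $\mathcal S$ is bounded below, then $H$ and $I$ are bounded and the translates of $\pi$ are tight. Any limit $\pi_\infty$ has $\iint\kappa\,d\pi_\infty d\pi_\infty=0$, so its support has diameter at most $2b$. By lower semicontinuity of $H$,
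$$\limsup(\mathcal S+I/4)\le-\int\pi_\infty\log\pi_\infty\le\log|\mathrm{supp}\,\pi_\infty| .$$
The isodiametric inequality [20] says that a closed set of diameter at most $2b$ has volume at most $|B_b|$, with equality only for a ball. The remaining claims follow. ∎

**Proof of Theorem 3.** Every configuration in $B_b^N$ is allowed, so $s\ge\log|B_b|$. Jensen's inequality, Eq. (3) and Lemma 1 give the matching upper bound.

For (b), take $\epsilon<D$ and suppose that the final configuration has a fraction $\epsilon$ of such pairs. Move each particle freely within distance $\epsilon/10$. This gives a volume $|B_{\epsilon/10}|^N$ of configurations that are admissible at diameter $D-\epsilon/5$ and have $I\ge c\rho$ at that diameter. Eq. (3) and Lemma 1 hold there with the same $\Lambda$, so the expected volume of all such configurations is at most $e^{N(C-c\rho/4)}$. Markov's inequality concludes. ∎

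### The first instants after the jump

Fix $0<\epsilon<\min(b,D)/10$ and put
$$t_1=\rho^{-2/3},\quad T=\tfrac1{10}\log\rho,\quad r=1/\log\rho,\quad \xi=T^{-1/(d+1)},\quad B_*=B_{b-5\epsilon}.$$

We give each ring an independent uniform *mark* $w\in B_a$. A particle at $u$ proposes the position $w$ if $|w-u|\le a$, and $u-w$ otherwise. This rule is a measure-preserving bijection onto $B(u,a)$, so it realises the dynamics.

Call a particle *regular* if its last accepted ring before $T$ is its last ring with mark in $B_*$. Let $n$ count its rings from the last accepted one up to $T$, with $n=0$ if it never moved.

**Lemma 2.** *As $\rho\to\infty$,*
$$\mathbb P(\text{not regular})\le C_0\epsilon+o(1),\qquad \mathbb En\le C_0,\qquad \mathbb P(\text{never moved})=o(1/\log\rho).$$

*Proof.* We work on the Poisson tree. The *cavity run* of a child is the evolution of its subtree without the parent. Cavity runs are independent and have the law $u(t)$ of the root's trajectory. A child follows its cavity run until the parent vetoes one of its moves. A *scenario* for a vertex is an arbitrary choice of such vetoes by its parent.

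*Step 1: first jumps.* Consider a vertex that has not rung before $t\le t_1$. Let $p_t(w)$ be the probability that its children let it move to $w$ at time $t$.

A child leaves its cavity run only if that run overlaps the resting vertex. Children with two or more rings contribute $O(\rho t_1^2)=o(1)$ to the mean number of such runs. A first proposal $u$ is accepted with probability at most $e^{-\rho\kappa(u)/2}$, because of the neighbours that have not rung. The other children therefore contribute at most $\rho t_1\max_\kappa\kappa e^{-\rho\kappa/2}=o(1)$. Hence
$$p_t(w)=e^{-\beta_t(w)+o(1)},\qquad\beta_t(w)=\rho\,\mathbb E\,\kappa(w-u(t)).$$
The same two estimates give $\rho\,\mathbb P(|u(t)|>2b+r)=o(1)$.

For $|u|\le2b+r$ and a unit vector $e$, the function $\lambda\mapsto\kappa(\lambda e-u)$ is nondecreasing on $\lambda\ge b$. Indeed, either $|\lambda e-u|$ is increasing, or $|\lambda e-u|^2\le|u|^2-\lambda^2<4b^2$ and $\kappa$ vanishes.

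Let $\Sigma=\{b\le|w|\le b+\epsilon/2\}$ and define
$$n_t(w)=\frac{\rho}{|B_a|}\int_0^te^{-s}p_s(w)\,ds,\qquad A(t)=\int_\Sigma n_t .$$
Call $w$ *outer* if $|w|>b+\epsilon$. For outer $w$ and $w'\in\Sigma$ on the same ray, every $u\in\Sigma$ nearly opposite to that ray has $\kappa(w-u)-\kappa(w'-u)\ge c$. By isotropy and the monotonicity above,
$$\beta_t(w)\ge\beta_t(w')+cA(t)-o(1).$$
Thus $\partial_tn_t(w)\le Ce^{-cA(t)}A'(t)$, and
$$n_{t_1}(w)\le C\quad\text{for all outer }w.\tag{4}$$
Only outer positions can block a point of $B_{b-\epsilon}$. So $p_t\ge c$ on that ball.

*Step 2: anchors.* An *early anchor* is a child whose only ring in $[0,T]$ falls before $t_1$, has its mark in $B_{b-\epsilon}$, and is accepted in the cavity run. Seen from the parent's site, the final positions of these children form a Poisson process. Its intensity outside $B_{1-b+2\epsilon}$ is at least $c\rho t_1e^{-T}=c\rho^{7/30}$. Except with probability $O(\rho^{-2})$, they meet every ball of radius $r$ inside $B_{a+4}\setminus B_{1-b+2\epsilon}$.

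Call a vertex *wild* if any of the following holds:

- its early anchors miss such a ball;
- it rings twice before $t_1$;
- its children allow a first jump before $t_1$ to a point beyond $B_{2b+r}$.

This has probability $O(\rho^{-4/3})$. For any other vertex, let $w$ be the first jump allowed by its children before $t_1$, with $w=0$ if there is none. Call the vertex *excited* if $w$ is outer, and *calm* otherwise. These classes do not depend on the scenario. By Eq. (4), excited vertices have probability at most $C/\rho$.

For a vertex that is not wild, the anchors outside $B(w,D)$ are never vetoed and stay in place until $T$. Each point of $B(u,D)$ lies in a ball of radius $r$ contained in $B(u,D)$. Therefore, in every scenario, each position $u$ occupied before $T$ satisfies
$$B(u,D)\subset B(w,D+2r)\cup B_{1-b+3\epsilon}.\tag{5}$$
Calm vertices thus stay in $B_{b+3\epsilon}$, and excited ones in $B_{2b+3r}$.

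A wild child with $m$ rings in $[0,T]$ is *within reach* if $|z|\le3+am$. By Hölder's inequality the mean number of such children is $O(\rho^{-1/4})$. So with probability at least $c$, a vertex has no wild child within reach and no excited child with $|z|\le3$. In that case its children allow all its moves into $B_{b-3\epsilon}$.

We can now define *late anchors* for each interval $[k,k+1]\subset[0,T]$ in the same way, with marks in $B_{b-3\epsilon}$. Except with probability $O(\rho^{-2})$, those of every such interval meet every ball of radius $r$ inside $B_{a+4}\setminus B_{1-b+4\epsilon}$. A non-wild vertex that rests in $B_\xi$ throughout one such interval vetoes none of them. It is then confined to $B_{b+5\epsilon}$ until $T$.

*Step 3: recovery.* By Eq. (5), a non-wild child at $z$ can block a point of $B_\xi$ only if it is excited and $|z+w|\le D+3\xi$. This forces $w$ into a shell of width $O(\xi)$, and $z$ into a lens of volume $O(\xi^{(d+1)/2})$. By Eq. (4), the number of such children is Poisson with mean at most $C\xi^{(d+3)/2}$.

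One such child blocks only points of $B(z+w,D+2r)$, where $|z+w|\ge D-r$. Since $r\ll\xi$, it leaves at least a third of $B_\xi$ free. So, except with probability $C\xi^{d+3}$, the children determine a set $Q\subset B_\xi$ of volume at least $c\xi^d$ that they never block. This remains true conditionally on an allowed outer first jump, because that conditioning only removes points from the Poisson process of children.

Since $a>2b$, any mark in $Q$ is proposed as a position. Except with probability $e^{-c\xi^dT}$, some ring in $[1,T/2]$ has its mark in $Q$ and is followed by a full interval $[k,k+1]\subset[1,T/2]$ before the next ring.

Say that a vertex *recovers* if it lies in $B_{b+5\epsilon}$ throughout $[T/2,T]$, in every scenario that vetoes no move into $B_\xi$. We have shown that
$$\mathbb P(\text{excited and does not recover})\le C\xi^{d+3}/\rho .$$

*Step 4: the root.* A calm root vetoes no move of a child into $B_\xi$. Except with probability $C\xi^{d+3}=o(1/T)$, the root is calm, no wild child is within reach, and all its excited children with $|z|\le3$ recover.

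On this event, every mark in $B_*$ during $[T/2,T]$ is accepted, and every accepted proposal is a mark in $B_{b+3\epsilon}$. The last mark in $B_{b+3\epsilon}$ lies outside $B_*$ with probability at most $C_0\epsilon$. The number of rings since the last mark in $B_*$ is dominated by a geometric variable. The probability of no such mark in $[T/2,T]$ is $e^{-cT}$. The excluded events have probability $o(1/T)$ and contribute $o(1)$ to $\mathbb En$. All three claims follow. ∎

### Proof of Theorem 1

*Step 1: smoothing the initial condition.* Divide the box into cells of side $\ell\simeq\rho^{-2}$. Draw $x^0$ uniformly among the configurations allowed at diameter 1 in which each particle occupies the same cell as in $x(0)$. Let $Z_0$ be the volume of this set. Then $(x^0,l)$ is planted and, given it, $x(0)$ is uniform on the same set.

Given the cells, the law of $l$ is the uniform law biased by $Z_0$. The event $Z_0>0$ requires all separations of cell centres to exceed $1-\sqrt d\,\ell$. Hence
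$$\mathbb E\,\frac{\ell^{dN}}{Z_0}\le\left(\frac{L^d-|B_{1-\sqrt d\ell}|}{L^d-|B_1|}\right)^{\binom N2}\le e^{C\rho\ell N}.$$
With high probability $Z_0\ge\ell^{dN}e^{-\epsilon N}$. Any $k$ initial positions then have joint density at most $\ell^{-dk}e^{\epsilon N}$.

*Step 2: a density bound.* By Lemma 2 and Markov's inequality, the following also hold with probability $1-C_0\sqrt\epsilon-o(1)$:

- at most $\sqrt\epsilon N$ particles are irregular;
- $\sum_in_i\le N/\sqrt\epsilon$;
- at most $\epsilon N/\log\rho$ particles never moved.

Let $\mathcal G$ be the event that these conditions and the bound on $Z_0$ hold. Condition on $(x^0,l)$, on the ring times, and on which marks lie in $B_*$. A *pattern* lists the irregular particles and their values of $n$. On $\mathcal G$ there are at most $e^{C_0\sqrt\epsilon\log(1/\epsilon)N}$ patterns.

Each pattern identifies every $x_i(T)$ with a specified proposal or with the initial position. Reveal these variables in time order. Given the past, a specified proposal has density at most $|B_*|^{-1}$ for a regular particle, and at most $C_0$ otherwise.

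Summing over patterns, the law of $x(T)$ restricted to $\mathcal G$ has conditional density at most
$$|B_b|^{-N}e^{\epsilon'N},\tag{6}$$
where $\epsilon'\to0$ with $\epsilon$. Lebesgue measure is invariant, so this bound holds at every later time.

*Step 3: the cage.* Measure displacements from $x^0$. Call $u$ *typical* if $I(\pi_u)<\epsilon_1$ and $\pi_u$ is within bounded-Lipschitz distance $\epsilon_1$ of the uniform law on some ball $B(v,b)$.

By Eq. (3) and Lemma 1, the admissible atypical configurations have expected volume at most $|B_b|^Ne^{-c(\epsilon_1)N}$. Choose $\epsilon$ so that $\epsilon'<c(\epsilon_1)$. By Eq. (6), $u(t)$ is typical with probability at least $1-C_0\sqrt\epsilon-o(1)$. The limiting empirical law is isotropic, so $v\to0$ as $\epsilon_1\to0$. This proves (a).

*Step 4: the gaps.* Fix a small $\eta>0$ and a typical $u$. Conditionally on $u$ being allowed, the events that different pairs have gap at most $h$ are independent.

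A particle with $|u_i-v|<b-h-\eta$ can form such a pair only with a particle outside $B(v,b+\eta)$. Since $I<\epsilon_1$, there are at most $C_\eta\epsilon_1N/\rho$ of the latter. The mean number of these pairs is thus at most $C_\eta\epsilon_1N$. For small $\epsilon_1$, their number exceeds $\eta N$ with probability at most $e^{-\eta N/2}$.

A particle with $b-h+\eta<|u_i-v|\le b$ has on average at least $c_\eta\rho$ partners at gap at most $h$. The probability that $\eta N$ such particles have none is at most $2^Ne^{-c_\eta\eta\rho N/2}$.

The configurations showing either deviation therefore have expected volume at most $|B_b|^Ne^{-\eta N/3}$, and Eq. (6) excludes them when $\epsilon'<\eta/3$. Apart from a fraction $O(\eta)$ of particles, $h_i>h$ exactly when $|u_i-v|<b-h$. This proves (b). ∎

## Supplementary Information – Relaxation time

From now on $D=1$. Write $\mathrm{av}$ for a uniform average, and $x^{i,w}$ for $x$ with particle $i$ moved by $w$. The Dirichlet form is $\mathcal E(g)=\frac12\mathbb E\,e_g$, where
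$$e_g(x)=\sum_i\mathrm{av}_{w\in B_a}\mathbf 1(x^{i,w}\text{ allowed})\,|g(x^{i,w})-g(x)|^2 .$$
Put $f(x)=e^{i\mathbf q\cdot x_1}$.

### Proof of Theorem 2(a)

We build an estimate of the position of particle 1 that is almost exactly conserved. Let $\eta=(A\log\rho/\rho)^\alpha$, with $A$ a large constant. Since $d\ge3$, we have $\rho\eta^2\ge A\log\rho$.

*Step 1: the recursion.* Each vertex of the Poisson tree receives measures $\nu^n$ of mass at most 1, supported within distance $1/2$ of it. We start with $\nu^0$ uniform on $B_\eta$.

Put the vertex at the origin. Let $\mu$ be the sum of the children's measures $\nu_k^{n-1}$, each placed around its child. With $\chi(t)=\min(1,t_+)$, define
$$\Phi(y)=\mu(B(y,1)),\qquad\Xi(y)=\inf_{1/2\le|y'-y|\le a+1/2}\mu\big(B(y',\tfrac12+5\eta)\big),$$
$$\psi(y)=\chi\Big(\frac{\theta-\Phi(y)}{c_0\rho\eta}\Big)\,\chi\big(\Xi(y)-2\big),\qquad\nu^n(dy)=\frac{\psi(y)\mathbf 1_{B_{1/2}}(y)\,dy}{\max\big(\omega,\int_{B_{1/2}}\psi\big)} .$$
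Here $\theta=\mathbb E\Phi(0)+3c_0\rho\eta$ and $\omega=|B_{c_1\eta}|/2$. The small constants $c_0,c_1$ depend only on $d$.

The first factor of $\psi$ looks for a hole, and the second checks that the hole is tightly enclosed. As a function in fixed space, $\psi$ does not depend on the position of the vertex. Only the window $B_{1/2}$ does.

*Step 2: accuracy.* We show by induction that the isotropic measure $\bar\nu^n=\mathbb E\nu^n$ satisfies
$$\bar\nu^n(B_\eta)\ge1-\rho^{-d-3}.\tag{7}$$
We have $\mathbb E\Phi(y)=\rho\int\kappa_1(y-v)\,\bar\nu^{n-1}(dv)$. The function $\kappa_1(w)=|B(w,1)\setminus B_1|$ is Lipschitz, increasing in $|w|$, and equal to $C|w|+O(|w|^3)$.

For $|v|\le\eta\le|y|$, the average of $|y-v|$ over the direction of $v$ exceeds $|v|$ by at least $c\eta$. This follows from strict convexity and compactness when $|y|\le4\eta$, and it is immediate beyond. We can therefore choose $c_0,c_1$ so that
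$$\mathbb E\Phi(y)\le\theta-2c_0\rho\eta\quad(|y|\le c_1\eta),\qquad\mathbb E\Phi(y)\ge\theta+c_0\rho\eta\quad(\eta\le|y|\le\tfrac12).$$
Also $\theta\le C\rho\eta$.

For $|y|\le\eta$, each ball in the definition of $\Xi(y)$ contains one of $C\eta^{-d}$ fixed balls $B(y'',\frac12+4\eta)$ with $|y''|\ge\frac12-\eta$. Children in $B(y'',\frac12+3\eta)\setminus B_1$ give that ball a mean mass of at least $c\rho\eta^{(d+1)/2}=cA\log\rho$.

All these masses are Poisson sums of terms in $[0,1]$. For large $A$, Chernoff's bound shows that each of the following events has probability at most $\rho^{-10d}$ at a given $y$:
$$\Phi(y)>\theta-c_0\rho\eta\ \ (|y|\le c_1\eta),\qquad\Phi(y)<\theta\ \ (\eta\le|y|\le\tfrac12),\qquad\Xi(y)<3\ \ (|y|\le\eta).\tag{8}$$
Since $\omega^{-1}\le\rho^{d/2}$, Fubini's theorem and Markov's inequality give Eq. (7).

*Step 3: doubly exponential tails.* Let $m_n(s)=\bar\nu^n(|v|\ge s)$. For $s\le|y|\le1/2$, take $y'=y-y/(2|y|)$. Then $B(y',\frac12+5\eta)\subset B_{1-s+5\eta}$.

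All children lie outside $B_1$. So $\psi(y)>0$ forces $\sum_kX_k>2$, where $X_k=\nu_k^{n-1}(|v|\ge s-5\eta)\le1$ and the sum runs over $|z_k|\le2$. This implies $\sum_{k\ne k'}X_kX_{k'}>2$. The mean of this double sum is $(\rho|B_2|\,m_{n-1}(s-5\eta))^2$, and hence
$$m_n(s)\le\rho^{d+2}\,m_{n-1}(s-5\eta)^2 .$$
With Eq. (7), induction gives $\rho^{d+2}m_n(\eta+5k\eta)\le\rho^{-2^k}$ for all $n$ and $k$. Therefore
$$m_n(1/4)\le\zeta:=\exp(-e^{c/\eta}).$$

*Step 4: near conservation.* Let $\mathcal D_n$ be the expected sum, over all vertices, of the mean squared $L^1$ change of the root's measure $\nu^n$ caused by an allowed move of that vertex. Clearly $\mathcal D_0\le4$.

Suppose first that the root moves by $w$. Each $y$ in the symmetric difference of the two windows is at distance between $1/2$ and $a+1/2$ from some $y'\in\{0,w\}$. No child lies within distance 1 of either point. So $\nu^n$ changes only if $\sum_{|z_k|\le a+2}\nu^{n-1}_k(|v|\ge1/4)>2$. This has probability at most $C\rho\zeta$.

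Suppose next that a move in the subtree of child $k$ changes $\nu_k^{n-1}$ by $\delta$ in $L^1$. Then $\Phi$ and $\Xi$ change by at most $\delta$. The normalisation is $(2/\omega)$-Lipschitz, so $\nu^n$ changes by at most $\Gamma\delta$, where
$$\Gamma=\frac2\omega\int_{B_{1/2}}\mathbf 1(\Phi(y)<\theta)\Big[\frac1{c_0\rho\eta}+\mathbf 1(\Xi(y)<3)\Big]dy .$$
Here $\Phi$ and $\Xi$ are computed without child $k$. By Eq. (8), $\mathbb E\Gamma^2\le C(\rho\eta)^{-2}$, with $C$ independent of $A$.

Only children with $|z_k|\le2a+3$ matter. Removing a point from a Poisson process leaves an independent copy of the process, in the sense of Mecke's formula [21]. Thus, for large $\rho$,
$$\mathcal D_n\le C\rho\zeta+\frac{C}{\rho\eta^2}\mathcal D_{n-1}\le C\rho\zeta+\tfrac12\mathcal D_{n-1}.$$
We fix $n$ so large that $\mathcal D_n\le C\rho\zeta$.

*Step 5: the test function.* Run the same recursion in the finite system, taking all particles other than the parent as children. Put $G=\int e^{i\mathbf q\cdot y}\nu^n_1(dy)$, in absolute coordinates.

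The quantity $e_G$ is at most four times the size of a neighbourhood of fixed range and depth, so it is uniformly integrable. Local convergence gives, for large $N$, $\mathcal E(G)\le C\rho\zeta$ and, by Eq. (7), $\|G-f\|_2\le C\eta$.

Reversibility implies $\mathbb E|G(x(t))-G(x(0))|^2\le2t\mathcal E(G)$. Therefore
$$1-F_N(t)\le C\eta^2+Ct\rho\zeta ,$$
which proves (a). ∎

### The pushing cascade

Let $\sigma=1+\gamma$ with $0<\gamma\le1/10$. Call a child *thin* if $|z|<\sigma$, and set aside all thin children and their subtrees.

Displace the root by $w$. Whenever a parent is displaced by $u$, displace its child at $z$ by
$$u'=(\sigma-|z-u|)_+\frac{z-u}{|z-u|}.$$
All separations in the reduced tree are then at least $\sigma$. Let $u_j(w)$ be the resulting displacements. Let $S(w)$ count the root and the displaced particles.

**Lemma 3.** *There is $W=\exp[C(1+\rho)^\alpha]$ such that*
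$$\mathbb P(S(w)>M)\le e^{W-M/W},\qquad\mathbb E\sum_j|u_j(w)-u_j(w')|^2\le W|w-w'|^2 .$$
*Moreover, the mean number of particles displaced at some $w$ in the segment $[0,y]$ is at most $W(1+|y|)$.*

*Proof.* Measure lengths in units of $\sigma$, and let $\rho$ denote the rescaled density. Put
$$\phi(s)=1+s^\alpha-(1-s)^\alpha,\qquad U(s)=\exp[A(1+\rho)^\alpha\phi(s)].$$
We claim that, for a large constant $A$ and $s=|u|<1$,
$$\rho\int_{B(u,1)\setminus B_1}\frac{U(1-|z-u|)}{|z-u|^2}\,dz\le\frac14U(s).\tag{9}$$

Write $|z-u|=1-s'$ and $\lambda=\min(s,1-s')$. The condition $|z|>1$ requires $s'<s$. It also restricts the angle $\vartheta$ between $z-u$ and $u$ by $1-\cos\vartheta\le3(s-s')/\lambda$. The solid angle is thus at most $C[(s-s')/\lambda]^{(d-1)/2}$. The radial factor $(1-s')^{d-3}$ is at most 1.

On $[s',s]$ we have $\phi'\ge\alpha\lambda^{\alpha-1}$. Set $t=\phi(s)-\phi(s')$ and use $\alpha(d-1)/2=1-\alpha$. This gives
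$$[(s-s')/\lambda]^{(d-1)/2}\,|ds'|\le Ct^{(d-1)/2}\,dt .$$
The left side of Eq. (9) is therefore at most
$$C\rho\,U(s)\int_0^\infty t^{(d-1)/2}e^{-A(1+\rho)^\alpha t}dt\le CA^{-(d+1)/2}U(s),$$
which proves the claim.

Now put $\beta=1/(2U(1))$. Let $J_k(s)$ be the logarithm of $\mathbb Ee^{\beta\cdot\mathrm{size}}$ for the cascade started by a displacement $s<1$ and truncated at depth $k$. Then
$$J_k(s)=\beta+\rho\int_{B(u,1)\setminus B_1}\big(e^{J_{k-1}(1-|z-u|)}-1\big)dz .$$
Using Eq. (9) and $e^J-1\le2J$ on $[0,1]$, induction gives $J_k\le2\beta U\le1$. For the root this yields $\log\mathbb Ee^{\beta S}\le\beta+2\rho|B_1|$, and the first bound follows.

The derivative of $u'$ with respect to $u$ has norm at most $|z-u|^{-1}$. So $\|\partial_wu_j\|$ is bounded by the product of these factors, all at least 1, along the ancestry of a displaced particle $j$. Since $|z-u|^{-2}$ is integrable, iteration of Eq. (9) gives
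$$\mathbb E\sum_j\big(\|\partial_wu_j\|+\|\partial_wu_j\|^2\big)\le C(1+\rho)U(1).$$
A given segment almost surely avoids the children of the root, so each $u_j$ is Lipschitz along it. Integration gives the second bound.

Finally, the children ever displaced by $j$ lie in the region swept by $B(u_j,1)$ outside $B_1$. Its volume is at most $C$ times the length of the path of $u_j$, and this path is independent of those children. Summing over $j$ gives the last bound. ∎

### Proof of Theorem 2(b)

Let $g$ be $f$ evolved for time $t$ by the semigroup. Then $|g|\le1$, $\mathcal E(g)\le1/t$ and $F_N(t)=\mathbb E\,g\bar f$. Enlarge $W$ so that $W\ge C(1+\rho)$, and take $R\ge e^{2W}$.

*Step 1: long hops.* Let $\mathbf 1_y$ indicate that $x^{1,y}$ is allowed. The symmetry $(x,y)\mapsto(x^{1,y},-y)$ gives
$$\mathbb E\big[g\bar f\ \mathrm{av}_{y\in B_R}\mathbf 1_y(1-e^{-i\mathbf q\cdot y})\big]=\mathrm{av}_{y\in B_R}\mathbb E\big[\mathbf 1_y\,(g(x)-g(x^{1,y}))\bar f\,\big].$$
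As $N\to\infty$, $\mathbf 1_y$ has mean $p_0=e^{-\rho|B_1|}\ge R^{-1/2}$ for $|y|>2$. Its values at points more than 2 apart are independent. The average on the left is thus $p_0+O(1/R)$ in $L^2$, and
$$p_0F_N(t)\le C/R+\mathrm{av}_{y\in B_R}\mathbb E\big[\mathbf 1_y|g(x^{1,y})-g(x)|\big].\tag{10}$$

*Step 2: a path of local moves.* Fix $y\in B_R$ and put
$$\gamma=R^{-6},\quad K=\lceil R^{17}\rceil,\quad\Delta=R^{d+6},\quad M=\lceil W(W+19\log R)\rceil,\quad w_k=ky/K .$$
Call a particle *active* if it is the root or is displaced at some $w_k$, $0\le k\le K$. Let $\mathcal G_y$ be the event that:

1. $S(w_k)\le M$ for all $k$;
2. $|u_j(w_{k+1})-u_j(w_k)|\le\gamma/20$ for all $j$ and $k$;
3. no active particle has a thin child, and no child of the root is at distance in $[1,\sigma]$ from $y$;
4. each active particle has at most $\Delta$ children within distance $R+5$;
5. the neighbourhood of particle 1 of range $R+5$ and depth $M+2$ is a tree.

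Whether a particle is active does not depend on its own children. Lemma 3 and Markov's inequality therefore give $\mathbb P(\mathcal G_y^c)\le C/R$ for large $N$.

Round the displacements of all particles except the root to the lattice $(\gamma/20d)\mathbb Z^d$. Pass from stage $k$ to stage $k+1$ by moving the particles one at a time. On $\mathcal G_y\cap\{\mathbf 1_y=1\}$, this joins $x$ to $x^{1,y}$ in at most $2MK$ steps.

Each step has length at most $3\gamma/20$. Every separation involving an active particle stays above $1+4\gamma/5$. For a step $X\to X'$, all positions within $\gamma/2$ of the moving particle are thus allowed, and they are within distance $a$ of both endpoints. Averaging over these positions gives
$$|g(X)-g(X')|^2\le2(2a/\gamma)^d\,[e_g(X)+e_g(X')].$$
Consequently
$$|g(x^{1,y})-g(x)|^2\le C(MK)^2\gamma^{-d}\sum_{X\in\text{path}}e_g(X),\tag{11}$$
where the sum runs over distinct configurations.

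*Step 3: counting paths.* Given $X$ and the shifts, we count the starting points $x$ whose path contains $X$.

The root's displacement has $K+1$ possible values. The other displaced particles belong to a tree rooted at particle 1, with at most $2M$ vertices and with edges of length at most 2 in $X$. By conditions 4 and 5, each vertex of this tree has at most $\Delta+1$ particles within distance 2 in $X$. Each lattice displacement has at most $C\gamma^{-d}$ values.

Building the tree one vertex at a time, we find at most
$$(K+1)(CM\Delta\gamma^{-d})^{2M}\le e^{CM\log R}$$
starting points. Each $X$ differs from $x$ by a translation in a fixed countable set, and the planted density is constant on allowed configurations. Eq. (11) therefore gives
$$\mathbb E\big[\mathbf 1_{\mathcal G_y}\mathbf 1_y|g(x^{1,y})-g(x)|^2\big]\le e^{CM\log R}\,\mathcal E(g).$$

Inserting this in Eq. (10), we obtain
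$$\limsup_NF_N(t)\le CR^{-1/2}+e^{CW^2\log^2R}\,t^{-1/2}.$$
Let $W'$ be a large constant multiple of $W$. For $\log t\ge W'^4$, choose $\log R=2\sqrt{\log t}/W'$. Then $R\ge e^{2W}$, and the second term is at most $t^{-1/4}$. This proves (b), with $W'$ in place of $W$. ∎
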